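# A short proof of local uniqueness and non-degeneracy for bubbling solutions of a Chern–Simons system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Li and Zhang recently proved that mean-field type blow-up solutions of the skew-symmetric Chern–Simons system on a torus are locally unique and non-degenerate. We give a short proof of both statements. It uses no sharp blow-up expansions and no theory of Liouville systems. Beyond standard elliptic regularity, it quotes only two classical facts about the scalar Liouville equation in the plane.

## 1. Introduction

### The theorem

Let $\Omega$ be a flat torus of area 1, and let $G$ be its Green function: $-\Delta G=\delta_0-1$ and $\int G=0$. The function $G$ is even, and $G(x)=-\frac1{2\pi}\log|x|+\gamma(x)$ near $0$, with $\gamma$ smooth. Writing $i'=3-i$, consider the system

$$\Delta u_i+\varepsilon^{-2}e^{u_{i'}}(1-e^{u_i})=4\pi\sum_{l=1}^N\delta_{p_{i,l}},\qquad i=1,2. \tag{1}$$

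Put $u_{0,i}=-4\pi\sum_lG(\cdot-p_{i,l})$. For a solution we require $u_i-u_{0,i}\in H^1(\Omega)$, and these differences are then smooth. A solution is *non-degenerate* if

$$\Delta\xi_i+\varepsilon^{-2}\big[e^{u_{i'}}\xi_{i'}-e^{u_1+u_2}(\xi_1+\xi_2)\big]=0,\qquad i=1,2, \tag{2}$$

has no nonzero $H^1$ solution.

Fix distinct points $q_1,\dots,q_k$, none of them a vortex point $p_{i,l}$. Let $Q=\{q_1,\dots,q_k\}$ and $r=r(x)=\operatorname{dist}(x,Q)$. We study sequences of solutions with $\varepsilon=\varepsilon_n\to0$ such that, for a small $\delta>0$ and all $i,j$,

$$\begin{gathered}\max_{B_\delta(q_j)}u_i\to-\infty,\qquad \max_{B_\delta(q_j)}(u_i-2\log\varepsilon)\to+\infty,\\ u_i-2\log\varepsilon\to-\infty\quad\text{locally uniformly off }Q.\end{gathered} \tag{3}$$

The same conditions on $u_i-u_{0,i}$ imply (3). Define

$$G_i^*(\mathbf q)=\sum_ju_{0,i}(q_j)+8\pi\sum_{j<l}G(q_j-q_l),\qquad \mathbf q=(q_1,\dots,q_k),$$

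$$h_i=e^{u_{0,i}-u_{0,i}(q_1)},\qquad W_i=h_i\exp\Big(8\pi\sum_jG(\cdot-q_j)\Big).$$

The $h_i$ are smooth and vanish only at vortex points. Near $q_j$ we can write

$$W_i=w_{ij}\,e^{f_{ij}}\,|x-q_j|^{-4},\qquad w_{ij}>0,\quad f_{ij}\text{ smooth},\quad f_{ij}(q_j)=0. \tag{4}$$

Set

$$D=\lim_{\delta\to0}\sum_{i=1}^2\Big(\int_{r>\delta}W_i-\frac{\pi}{\delta^2}\sum_jw_{ij}\Big). \tag{5}$$

**Theorem** (Cheng–Li–Zhang [CLZ, Theorems 1.1 and 1.2]). *Assume that*

- **(A)** *$\mathbf q$ is a non-degenerate critical point of $G_1^*+G_2^*$;*
- **(B)** *$D<0$;*
- **(C)** *$u_{0,1}(q_j)-u_{0,2}(q_j)$ does not depend on $j$.*

*Let $u$ and $\tilde u$ be two sequences of solutions of (1), with the same $\varepsilon_n$, that satisfy (3). Then, for all large $n$, $u=\tilde u$ and $u$ is non-degenerate.*

The statement for families indexed by $\varepsilon$ follows by taking sequences. Condition (C) says that $h_1=h_2$ on $Q$, so we write $w_j=w_{1j}=w_{2j}$. We do not assume $N=2k$, any rate of concentration, or any closeness of $u$ and $\tilde u$.

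**On the definition of $D$.** Since $\int_{|x|>\delta}|x|^{-4}=\pi\delta^{-2}$, formula (5) is the quantity introduced by Huang and Zhang [HZ]:

$$D=\lim_{\delta\to0}\sum_{i,j}w_{ij}\Big(\int_{\Omega_j\setminus B_\delta(q_j)}\frac{e^{f_{ij}}-1}{|x-q_j|^4}-\int_{\mathbb R^2\setminus\Omega_j}\frac1{|x-q_j|^4}\Big).$$

Here $\{\Omega_j\}$ is any partition of $\Omega$ into neighbourhoods of the $q_j$. As printed in [CLZ], this formula omits the deleted discs, and its weights are normalized by $e^{u_{0,i}(q_j)}$ where [HZ] has $e^{u_{0,i}(q_1)}$. We treat both differences as misprints. The two sets of weights agree if the $u_{0,i}$ are constant on $Q$. Otherwise the expression with the printed weights, when finite, takes both signs as the partition varies (shrink all but one $\Omega_j$ to small discs), so it does not define a function of $\mathbf q$.

### Previous work and what is new

Lin and Yan [LY] proved local uniqueness for the scalar Chern–Simons equation. Bartolucci, Jevnikar, Lee and Yang [BJLY] treated the scalar mean field equation. Their proof was recently simplified by Wu and Zou [WZ], using higher-order expansions in the style of [BYZ].

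For system (1), Huang and Zhang [HZ] obtained sharp estimates and necessary conditions for blow-up, and Huang [H] constructed blow-up solutions. The only earlier proof of the Theorem that I know is in [CLZ]. It starts from the estimates of [HZ] and the theory of Liouville systems [CSW, LZ]. It refines those estimates to almost second order in the bubble scale, and then expands the boundary terms of local Pohozaev identities.

What is new here is the proof. It needs the pointwise behaviour of $e^{u_i}$ only up to a factor $1+o(1)$, together with a crude bound on the angular derivative. Both are derived directly from (3). There are three simplifications.

1. The difference of the two equations is monotone. An $L^1$ estimate (Lemma 1) therefore makes every limit problem scalar.
2. We use one Pohozaev identity, with no boundary terms. Expanded around the limiting measure, it has a quadratic remainder. One linear inequality (Lemma 3) then controls the masses and centres of the bubbles.
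3. The constant $D$ comes from one integration by parts (Lemma 4).

We apply these lemmas first to a solution, and then to a difference of solutions or to a solution of (2).

The $L^1$ estimate goes back to Brezis and Strauss [BS]. Symmetrizing the Green kernel in Liouville-type problems is an idea of Ohtsuka and Suzuki [OS]. The scheme of normalizing a difference and eliminating its limit by Pohozaev identities is that of [LY, BJLY, CLZ].

We quote two facts. Put

$$U(y)=\log\frac8{(1+|y|^2)^2},\qquad \psi(y)=\frac{1-|y|^2}{1+|y|^2}.$$

**(F1)** [CL] Every solution of $-\Delta V=e^V$ in $\mathbb R^2$ with $\int e^V<\infty$ has the form $U(s(y-y_0))+2\log s$, with $s>0$ and $y_0\in\mathbb R^2$.

**(F2)** [BP] Every bounded solution of $-\Delta\zeta=e^U\zeta$ in $\mathbb R^2$ is a linear combination of $\psi$, $y_1/(1+|y|^2)$ and $y_2/(1+|y|^2)$.

Direct integration gives

$$\int e^U=8\pi,\qquad\int e^U\psi=0,\qquad\int e^{2U}=\frac{64\pi}3=2\int e^{2U}\psi.$$

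## 2. Three elementary tools

We suppress the index $n$ and always take it large. Since the final argument is by contradiction, we pass to subsequences freely. Constants $C$ do not depend on $n$, and $a\sim b$ means $a/b\to1$. Set

$$\rho_i=\varepsilon^{-2}e^{u_i}=h_ie^{v_i},\qquad\omega=\varepsilon^2\rho_1\rho_2,\qquad\sigma_i=\rho_i-\omega,\qquad t=\int\omega.$$

The functions $v_i$ so defined are smooth, and (1) becomes $-\Delta v_i=\sigma_{i'}-4\pi N$. With a bar denoting the mean over $\Omega$,

$$v_i=\bar v_i+G*\sigma_{i'},\qquad\int\sigma_i=4\pi N. \tag{6}$$

By (3), $\sigma_i=(1-e^{u_{i'}})\rho_i=(1+o(1))\rho_i$ uniformly. Hence $\sigma_i\ge0$, $t\to0$, and $\sigma_i\to0$ locally uniformly off $Q$. Thus $G*\sigma_{i'}$ is locally bounded off $Q$, and (3) forces $\bar v_i\to-\infty$. It follows that $e^{v_i}\to0$ locally uniformly off $Q$. Since $h_i>0$ near $Q$, the sequence $e^{v_i}$ is bounded in $L^1$.

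Fix $r_0>0$ much smaller than the injectivity radius, the distances between the $q_j$, and the distance from $Q$ to the vortex points. Let $B_j$ be the closed disc of radius $r_0$ about $q_j$, and let $B=\bigcup_jB_j$.

### An $L^1$ estimate

**Lemma 1.** *If smooth functions on $\Omega$ satisfy $\Delta z=cz+g$ with $c\ge0$, then $\|\Delta z\|_1\le2\|g\|_1$.*

*Proof.* Multiply by $z/\sqrt{z^2+s}$, which is an increasing function of $z$, and integrate by parts. Letting $s\downarrow0$ gives $\int c|z|\le\|g\|_1$. ∎

We have

$$\Delta(v_1-v_2)=\rho_1-\rho_2=h_1(e^{v_1}-e^{v_2})+(h_1-h_2)e^{v_2}.$$

Since $h_1=h_2$ on $Q$, Lemma 1 gives

$$\|\sigma_1-\sigma_2\|_1=\|\rho_1-\rho_2\|_1\le2\int|h_1-h_2|e^{v_2}\to0. \tag{7}$$

### The Pohozaev identity

Let $\chi_j$ be a smooth cutoff, equal to 1 on $B_{2r_0}(q_j)$ and supported in $B_{3r_0}(q_j)$. We use the vector fields

$$X(x)=\sum_j\chi_j(x)\big(a_j+b_j(x-q_j)\big),\qquad a_j\in\mathbb R^2,\quad b_j\in\mathbb R,\quad|a_j|,|b_j|\le1. \tag{8}$$

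On the support of $X$, the definitions give $\sum_i\sigma_i\nabla\log\rho_i=\nabla(\sigma_1+\sigma_2+\omega)$. Therefore

$$\sum_i\int\sigma_i\,X\cdot\nabla(\log h_i+v_i)+\int(\sigma_1+\sigma_2+\omega)\operatorname{div}X=0. \tag{9}$$

This holds for every smooth pair $v$, whether or not it is a solution. For a solution, insert (6) and use that $\nabla G$ is odd. We obtain

$$\sum_i\int(\operatorname{div}X+X\cdot\nabla\log h_i)\,\sigma_i+\mathcal K_X(\sigma_1,\sigma_2)+\int\omega\operatorname{div}X=0, \tag{10}$$

where

$$K_X(x,z)=(X(x)-X(z))\cdot\nabla G(x-z),\qquad\mathcal K_X(\mu,\mu')=\iint K_X(x,z)\,d\mu(x)\,d\mu'(z).$$

The kernel $K_X$ is symmetric and bounded. For $x,z\in B_{2r_0}(q_j)$ it equals

$$b_j\Big(-\frac1{2\pi}+(x-z)\cdot\nabla\gamma(x-z)\Big).$$

We use this formula also when $x=z\in B_{2r_0}(q_j)$, and set $K_X=0$ on the rest of the diagonal. Then $K_X$ is **smooth in a neighbourhood of $(B\times\Omega)\cup(\Omega\times B)$**.

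### Logarithmic potentials

For a bounded integrable function $g$ on $\mathbb R^2$, put

$$Pg(y)=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}\,g(z)\,dz,\qquad\|g\|_*=\sup_z(1+|z|)^{7/2}|g(z)|.$$

We have $P(e^U)=U-U(0)$ and $P(e^U\psi)=\psi-1$. Indeed, in each case both sides are radial, vanish at $0$, and have the same Laplacian. Below, $\partial_\theta$ denotes the derivative in the polar angle.

**Lemma 2.**

*(a)* $|Pg(y)|\le C(\|g\|_1+\|g\|_2)\log(2+|y|)$.

*(b)* $|Pg(y)|\le C\|g\|_*+\big|\int g\big|\log(1+|y|)$, *and* $|\partial_\theta Pg(y)|\le C\|g\|_*/|y|$.

*Proof.* (a) Let $\ell(z)=\log(1+1/|z|)$, which lies in $L^2+L^\infty$. Then

$$\log\frac{|z|}{|y-z|}=\log\frac{1+|z|}{1+|y-z|}+\ell(y-z)-\ell(z).$$

The first term on the right is at most $\log(1+|y|)$ in absolute value, and (a) follows.

(b) Let $S=Pg+\frac1{4\pi}(\int g)\log(1+|y|^2)$. Since $S(0)=0$, it suffices to show that $|\nabla S|\le C\|g\|_*(1+|y|)^{-2}$. This is clear for $|y|\le1$. For $|y|\ge1$, the identity

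$$\Big|\frac{y-z}{|y-z|^2}-\frac y{|y|^2}\Big|=\frac{|z|}{|y|\,|y-z|}$$

gives

$$|\nabla S(y)|\le C\|g\|_*\Big(\frac1{|y|^3}+\frac1{|y|}\int\frac{(1+|z|)^{-5/2}}{|y-z|}\,dz\Big).$$

Splitting at $|y-z|=|y|/2$ shows that the integral is $O(1/|y|)$. ∎

Given points $x_j\to q_j$ and scales $\lambda_j\to0$, we write $x=x_j+\lambda_jy$ on $B_j$. For a function $g$ on $\Omega$, set $\hat g(y)=\lambda_j^2g(x)$ if $x\in B_j$, and $\hat g(y)=0$ for all other $y\in\mathbb R^2$. The index $j$ will be clear from the context.

Suppose a sequence of smooth functions $g$ is bounded in $L^1$, tends to $0$ locally uniformly off $Q$, and satisfies $\int_{B_l}g\to m_l$ for each $l$. Then

$$G*g\to\sum_lm_lG(\cdot-q_l)\quad\text{locally uniformly off }Q. \tag{11}$$

Separating the logarithmic part of the integral over $B_j$ also gives

$$G*g(x)-G*g(x_j)=P\hat g(y)+\Gamma_j(x)-\Gamma_j(q_j)+o(1)\quad\text{on }B_j. \tag{12}$$

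Here $\Gamma_j=m_j\gamma(\cdot-q_j)+\sum_{l\ne j}m_lG(\cdot-q_l)$, and the error tends to $0$ in $C^1(B_j)$ as a function of $x$.

## 3. One bubble at each point

By (7), along a subsequence, $\sigma_1$ and $\sigma_2$ converge weakly to the same measure $\sum_jm_j\delta_{q_j}$. Take $X=\chi_j(x)(x-q_j)$ in (10) and pass to the limit. This gives $4m_j-m_j^2/(2\pi)=0$, so $m_j\le8\pi$.

Let $x_j$ be a maximum point of $\max(\rho_1,\rho_2)$ on $B_j$, and write the maximum as $8\lambda_j^{-2}$. By (3), $x_j\to q_j$ and $\lambda_j\to0$. Splitting the integral $\nabla G*\sigma_{i'}(x)$ at distance $\lambda_j$ from $x$ gives $|\nabla v_i|\le C/\lambda_j$ on $B_j$. Thus $\hat\rho_i\le8$, and $\log\hat\rho_i$ is uniformly Lipschitz on the rescaled disc.

Along a subsequence, $\hat\rho_1$ and $\hat\rho_2$ converge locally uniformly. By (7) they have the same limit. This limit attains its maximum $8$ at $0$, and it is positive by the Lipschitz bound. Its integral is at most $m_j$. Since $-\Delta\log\hat\rho_i=\hat\sigma_{i'}$, (F1) identifies the limit as $e^U$. Hence

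$$m_j=8\pi,\qquad N=2k.$$

No mass is lost, so $\hat\sigma_i\to e^U$ in $L^1(\mathbb R^2)$. By boundedness, the convergence also holds in $L^2(\mathbb R^2)$.

Now (6), (11) and (12) give

$$\log\hat\rho_i(y)=U(y)+f_{ij}(x)+P(\hat\sigma_{i'}-e^U)(y)+o(1)\quad\text{on }B_j, \tag{13}$$

$$v_i=\bar v_i+8\pi\sum_jG(\cdot-q_j)+o(1)\quad\text{locally uniformly off }Q. \tag{14}$$

The error in (13) tends to $0$ in $C^1(B_j)$. By Lemma 2(a), the $P$-term is $o(1)\log(2+|y|)$, uniformly in $y$. Comparing (13) with (14) on $\partial B_j$ gives $\bar v_i=(2+o(1))\log\lambda_j$. So, with $\lambda:=e^{\bar v_1/2}$,

$$\hat\rho_i(y)\le C(2+|y|)^{-4+o(1)},\qquad\lambda_j=\lambda^{1+o(1)},\qquad e^{\bar v_2}=\lambda^{2+o(1)}. \tag{15}$$

Integrating (15) on $B$ and using (14) elsewhere, we get

$$E:=\int r^2(e^{v_1}+e^{v_2})\le C\sum_j|x_j-q_j|^2+C\lambda^{3/2}. \tag{16}$$

Finally, $\Delta f_{ij}=8\pi k-4\pi N=0$. The mean of $e^{f_{ij}}$ over $\partial B_\delta(q_j)$ is therefore

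$$1+\tfrac14|\nabla f_{ij}(q_j)|^2\delta^2+O(\delta^4). \tag{17}$$

If some $\nabla f_{ij}(q_j)$ were nonzero, the limit (5) would be $+\infty$, contrary to (B). So all these gradients vanish and $D$ is finite. Since $f_{1j}-f_{2j}=\log(h_1/h_2)$ on $B_j$, it follows that $|h_1-h_2|\le Cr^2$. Using (7), we record

$$\nabla f_{ij}(q_j)=0,\qquad\|\rho_1-\rho_2\|_1=\|\sigma_1-\sigma_2\|_1\le CE. \tag{18}$$

## 4. Masses and centres

Let $\nu_i=\sigma_i-8\pi\sum_j\delta_{q_j}$, a signed measure of total mass zero. Subtracting from (10) its own limit gives the exact identity

$$L_X(\nu)+\int\omega\operatorname{div}X=-\mathcal K_X(\nu_1,\nu_2). \tag{19}$$

Here, for a pair of signed measures $\mu=(\mu_1,\mu_2)$,

$$L_X(\mu)=\sum_i\int\Phi_i^X\,d\mu_i,\qquad\Phi_i^X=\operatorname{div}X+X\cdot\nabla\log h_i+8\pi\sum_lK_X(\cdot,q_l).$$

The functions $\Phi_i^X$ are smooth and do not depend on $n$. We compute them in two cases.

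*Dilations* (all $a_j=0$). Here $\Phi_i^X=\operatorname{div}X+X\cdot\nabla\log W_i$. By (4) and (18),

$$\Phi_i^X=b_j\big(-2+(x-q_j)\cdot\nabla f_{ij}\big)=-2b_j+O(r^2)\quad\text{on }B_j. \tag{20}$$

*Translations* (all $b_j=0$). On $B_j$,

$$\Phi_i^X=a_j\cdot\nabla u_{0,i}+8\pi\sum_{l\ne j}(a_j-a_l)\cdot\nabla G(\cdot-q_l).$$

Differentiating, and writing $a=(a_1,\dots,a_k)$, we find

$$\big(\nabla\Phi_i^X(q_j)\big)_{j=1}^k=\nabla^2G_i^*(\mathbf q)\,a. \tag{21}$$

For a single signed measure $\mu$, define

$$\alpha_j(\mu)=\mu(B_j),\qquad\beta_j(\mu)=\int_{B_j}(x-q_j)\,d\mu,$$

$$M(\mu)=\sum_j\big(|\alpha_j(\mu)|+|\beta_j(\mu)|\big)+\int r^2\,d|\mu|.$$

For a pair, $M$ denotes the sum over the two components. Taylor's formula gives

$$\Big|\int\phi\,d\mu-\sum_j\big(\phi(q_j)\alpha_j+\nabla\phi(q_j)\cdot\beta_j\big)\Big|\le C\big(\sup_\Omega|\phi|+\|\phi\|_{C^2(B)}\big)\int r^2\,d|\mu|. \tag{22}$$

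Apply this to $K_X(x,\cdot)$ and, for $x\in B$, to its $x$-derivatives. It shows that $x\mapsto\int K_X(x,z)\,d\mu'(z)$ is $O(M(\mu'))$, both uniformly on $\Omega$ and in $C^2(B)$. A second application gives

$$|\mathcal K_X(\mu,\mu')|\le C\,M(\mu)\,M(\mu'). \tag{23}$$

**Lemma 3.** *For every pair $\mu=(\mu_1,\mu_2)$ of finite signed measures,*

$$M(\mu)\le C\Big(\sup_X|L_X(\mu)|+|\mu_1-\mu_2|(\Omega)+\sum_i\int r^2\,d|\mu_i|\Big),$$

*where the supremum is over the fields (8).*

*Proof.* We work up to errors bounded by the last two terms. Then $\mu_1$ and $\mu_2$ have the same moments $\alpha=(\alpha_j)$ and $\beta=(\beta_j)$. For dilations, (20) and (22) give $L_X(\mu)=-4\sum_jb_j\alpha_j$. This bounds $\alpha$. For translations, (21) and (22) give

$$L_X(\mu)=\beta\cdot\nabla^2(G_1^*+G_2^*)(\mathbf q)\,a+O(|\alpha|).$$

The Hessian is invertible by (A), so this bounds $\beta$. ∎

Let $Z$ be the dilation with all $b_j=1$, and put $\phi_i=\Phi_i^Z+2$. Then

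$$\phi_iW_i=\operatorname{div}(ZW_i)+2W_i\quad\text{off }Q,\qquad\phi_i=(x-q_j)\cdot\nabla f_{ij}\quad\text{on }B_j. \tag{24}$$

In particular, $\phi_i=O(r^2)$ and $\phi_i$ is harmonic in $B$. Also

$$\kappa:=\operatorname{div}Z-\phi_1-\phi_2=2+O(r^2).$$

Since $\nu_i(\Omega)=0$ and $\phi_i=0$ on $Q$, identity (19) for $X=Z$ reads

$$\sum_i\int\phi_i\rho_i+\int\kappa\,\omega=-\mathcal K_Z(\nu_1,\nu_2). \tag{25}$$

As $0\le\omega\le\rho_1$, (25) and (23) give $t\le C(E+M(\nu)^2)$. Lemma 3, with (18), (19) and (23), gives $M(\nu)\le C(t+M(\nu)^2+E)$. Since $M(\nu)\to0$, we conclude that

$$M(\nu)+t\le CE.$$

Next,

$$\beta_j(\nu_1)=(8\pi+o(1))(x_j-q_j)+\lambda_j\int y\,\hat\sigma_1\,dy.$$

By (15) and dominated convergence, the last integral tends to $\int ye^U=0$. Hence $|x_j-q_j|\le CE+o(\lambda_j)$. Inserting this in (16) gives $E\le CE^2+C\lambda^{3/2}$. Since $E\to0$, we have proved

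$$E+t+M(\nu)+\|\rho_1-\rho_2\|_1=O(\lambda^{3/2}),\qquad x_j-q_j=o(\lambda_j). \tag{26}$$

## 5. The profile and its scale

From now on we rescale about $q_j$, so that $x=q_j+\lambda_jy$. By (26) this shifts $y$ by $o(1)$. Hence the local convergence $\hat\rho_i\to e^U$ and the bounds (15) remain valid. So does (13), by (12) with centre $q_j$.

Local convergence and (15) give $\|\hat\sigma_i-e^U\|_*\to0$. Moreover,

$$\int(\hat\sigma_i-e^U)=\alpha_j(\nu_i)=O(\lambda^{3/2}).$$

Applying Lemma 2(b) to (13), we obtain, uniformly on $B_j$,

$$\rho_i=(1+o(1))\frac{8\lambda_j^2\,e^{f_{ij}}}{(\lambda_j^2+r^2)^2},\qquad|\partial_\theta\log\rho_i|\le C\Big(r+\frac{\lambda_j}r\Big). \tag{27}$$

Comparison with (14) on $\partial B_j$ gives $8\lambda_j^2\sim w_je^{\bar v_i}$ for both $i$. Thus

$$e^{\bar v_2}\sim\lambda^2,\qquad8\lambda_j^2\sim w_j\lambda^2,\qquad\lambda^{-2}\rho_i\to W_i\ \text{ locally uniformly off }Q. \tag{28}$$

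Consequently,

$$t\sim\varepsilon^2\sum_j\lambda_j^{-2}\int e^{2U}\sim\frac{512\pi}3\,\frac{\varepsilon^2}{\lambda^2}\sum_j\frac1{w_j},\qquad\int r^2\omega=o(t). \tag{29}$$

**Lemma 4.** *Let $g_1,g_2$ be sequences of smooth functions and let $c\in\mathbb R$. Suppose that*

- *$\lambda^{-2}g_i\to cW_i$ locally uniformly off $Q$;*
- *at each $q_j$, $\hat g_i$ converges locally uniformly to a radial function;*
- *$|\partial_\theta g_i|\le C\lambda^2r^{-4}(r+\lambda/r)$ on $B\setminus Q$.*

*Then $\lambda^{-2}\sum_i\int\phi_ig_i\to2cD$.*

*Proof.* In $B_j$ the function $\phi_i$ is harmonic and vanishes at $q_j$. So it has mean zero on circles about $q_j$, and we may subtract any radial function from $g_i$ there. Recall also that $\phi_i=O(r^2)$. Fix a large $R$ and a small $\delta$.

On $\{r<R\lambda\}$, subtract the rescaled radial limit. This region contributes $o(\lambda^2)$ to $\int\phi_ig_i$.

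On $\{R\lambda<r<\delta\}$, subtract the circular means of $g_i$. This region contributes at most

$$C\int_{R\lambda}^\delta r^2\cdot\lambda^2r^{-4}\Big(r+\frac\lambda r\Big)\,r\,dr\le C\lambda^2\Big(\delta+\frac1R\Big).$$

Finally, $\lambda^{-2}\int_{r>\delta}\phi_ig_i\to c\int_{r>\delta}\phi_iW_i$. By (24), (17) and (18),

$$\begin{aligned}\int_{r>\delta}\phi_iW_i&=2\int_{r>\delta}W_i-\delta\sum_j\int_{\partial B_\delta(q_j)}W_i\\&=2\Big(\int_{r>\delta}W_i-\frac\pi{\delta^2}\sum_jw_j\Big)+O(\delta^2).\end{aligned}$$

Sum over $i$, and let $R\to\infty$ and $\delta\to0$. ∎

By (27) and (28), Lemma 4 applies to $g_i=\rho_i$ with $c=1$. The right side of (25) is $O(\lambda^3)$ by (23) and (26). Also $\int\kappa\omega=(2+o(1))t$ by (29). Hence

$$t\sim-D\lambda^2,\qquad\text{and so}\qquad\lambda^4\sim\frac{512\pi}{3|D|}\,\varepsilon^2\sum_j\frac1{w_j}. \tag{30}$$

## 6. Proof of the Theorem

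Suppose that uniqueness or non-degeneracy fails along a subsequence. We treat the two cases together.

**Step 1: a common linear problem.** Suppose first that $u\ne\tilde u$. Apply Sections 3–5 to both sequences, marking the quantities of $\tilde u$ with a tilde. By (30) and (28), $\tilde\lambda\sim\lambda$ and $\tilde\lambda_j\sim\lambda_j$. Then (14), (27) and (28) give

$$s:=\max_i\|v_i-\tilde v_i\|_\infty\to0.$$

Put

$$\xi_i=\frac{v_i-\tilde v_i}s,\qquad\tau_i=\frac{\sigma_i-\tilde\sigma_i}s,\qquad\eta=\frac{\omega-\tilde\omega}s.$$

Let $\Lambda(p,\tilde p)=\int_0^1p^\vartheta\tilde p^{\,1-\vartheta}\,d\vartheta$ be the logarithmic mean, and set $\rho_i^*=\Lambda(\rho_i,\tilde\rho_i)$. Then $\max_i\|\xi_i\|_\infty=1$ and

$$-\Delta\xi_i=\tau_{i'},\qquad\tau_i=\rho_i^*\xi_i-\eta,\qquad\eta=\Lambda(\omega,\tilde\omega)(\xi_1+\xi_2). \tag{31}$$

Subtracting the identities (19) for the two solutions gives

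$$L_X(\tau)+\int\eta\operatorname{div}X=-\mathcal K_X(\tau_1,\nu_2)-\mathcal K_X(\tilde\nu_1,\tau_2). \tag{32}$$

Suppose instead that $u$ is degenerate. Set $\tilde u=u$, and let $\xi$ solve (2) with $\max_i\|\xi_i\|_\infty=1$. Define $\eta$ and $\tau$ by the last two formulas of (31). The first formula is then exactly (2). Differentiating (9) with respect to $v$ in the direction $\xi$ gives

$$\sum_i\int\big[\tau_i\,X\cdot\nabla(\log h_i+v_i)+\sigma_i\,X\cdot\nabla\xi_i\big]+\int(\tau_1+\tau_2+\eta)\operatorname{div}X=0.$$

Since $\nabla v_i=\nabla G*\sigma_{i'}$ and $\nabla\xi_i=\nabla G*\tau_{i'}$, the terms containing these gradients add up to $\mathcal K_X(\tau_1,\sigma_2)+\mathcal K_X(\sigma_1,\tau_2)$. So (32) holds in this case too.

In both cases $\int\tau_i=0$, and uniformly on $\Omega$,

$$\rho_i^*=(1+o(1))\rho_i,\qquad\Lambda(\omega,\tilde\omega)=(1+o(1))\omega,\qquad|\eta|\le C\omega,\qquad|\tau_i|\le C\rho_i.$$

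**Step 2: the moments of $\tau$.** By (31),

$$\Delta(\xi_1-\xi_2)=\tau_1-\tau_2=\rho_1^*(\xi_1-\xi_2)+(\rho_1^*-\rho_2^*)\xi_2.$$

The function $\Lambda$ is homogeneous of degree one and smooth in the open quadrant. It is therefore Lipschitz on the cone $\{0\le p/2\le\tilde p\le2p\}$, which contains the values of $(\rho_i,\tilde\rho_i)$. Lemma 1 and (26) give

$$\|\tau_1-\tau_2\|_1\le2\|\rho_1^*-\rho_2^*\|_1\le C\big(\|\rho_1-\rho_2\|_1+\|\tilde\rho_1-\tilde\rho_2\|_1\big)=O(\lambda^{3/2}). \tag{33}$$

Also $\int|\eta|+\int r^2|\tau_i|\le C(t+E)=O(\lambda^{3/2})$. Lemma 3, with (32), (23) and (26), now gives $M(\tau)\le C\lambda^{3/2}(1+M(\tau))$. Therefore

$$M(\tau)=O(\lambda^{3/2}). \tag{34}$$

**Step 3: the profile of $\xi$.** The functions $y\mapsto\xi_i(q_j+\lambda_jy)$ are bounded and have bounded Laplacians. Along a subsequence they converge locally uniformly to bounded functions $\zeta_{ij}$. Since $|\hat\tau_i|\le C(1+|y|)^{-4}$, we also have

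$$\|\hat\tau_i-e^U\zeta_{ij}\|_*\to0.$$

By (33), $\zeta_{1j}=\zeta_{2j}=:\zeta_j$, so $-\Delta\zeta_j=e^U\zeta_j$. By (34),

$$\int y\,e^U\zeta_j\,dy=\lim\frac{\beta_j(\tau_1)}{\lambda_j}=0.$$

This excludes the two non-radial functions in (F2). Hence $\zeta_j=c_j\psi$ for a constant $c_j$.

We have $\xi_i=\bar\xi_i+G*\tau_{i'}$. By (34), formulas (11) and (12) apply to $\tau_{i'}$ with all $m_l=0$. They show that $\xi_i-\bar\xi_i\to0$ locally uniformly off $Q$, and that

$$\xi_i(x)=c_j\psi(y)+P(\hat\tau_{i'}-c_je^U\psi)(y)+o(1)\quad\text{on }B_j,$$

with an error that tends to $0$ in $C^1(B_j)$. The argument of $P$ tends to $0$ in $\|\cdot\|_*$, and its integral is $\alpha_j(\tau_{i'})=O(\lambda^{3/2})$. Lemma 2(b) gives, uniformly on $B_j$,

$$\xi_i=c_j\psi(y)+o(1),\qquad|\partial_\theta\xi_i|\le C\Big(r+\frac\lambda r\Big). \tag{35}$$

Comparing on $\partial B_j$ shows that $\bar\xi_i\to-c_j$ for all $i$ and $j$. So all the $c_j$ equal one number $c$, and $\xi_i\to-c$ locally uniformly off $Q$. By (35) and the normalization of $\xi$, we have $c\ne0$.

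**Step 4: the contradiction.** Take $X=Z$ in (32). Using $\int\tau_i=0$ together with (23), (26) and (34), we get

$$\sum_i\int\phi_i\,\rho_i^*\xi_i+\int\kappa\,\eta=O(\lambda^3). \tag{36}$$

By (27) for both solutions and the integral formula for $\Lambda$, we have $|\partial_\theta\rho_i^*|\le C(r+\lambda/r)\rho_i^*$ on $B\setminus Q$. With Step 3, this shows that Lemma 4 applies to $g_i=\rho_i^*\xi_i$, with constant $-c$. The first term of (36) is therefore

$$-2cD\lambda^2+o(\lambda^2).$$

For the second term, (27), (29), (35) and (30) give

$$\int\kappa\,\eta=2\varepsilon^2\sum_j\lambda_j^{-2}\int e^{2U}\,2c\,\psi+o(t)=2ct+o(t)=-2cD\lambda^2+o(\lambda^2).$$

Dividing (36) by $\lambda^2$ and passing to the limit gives $-4cD=0$. This contradicts $c\ne0$ and (B), and proves both uniqueness and non-degeneracy. ∎
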